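\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Av{\mathcal{A}}
\newcommand\Cyc{\mathsf{Z}}
\newcommand\eps{\varepsilon}
\renewcommand\emptyset{\varnothing}
\DeclareMathOperator{\csd}{depth}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[A colorful Upper Bound Theorem]{Colorful simplicial depth, halfspace
depth, and a colorful Upper Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

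\begin{document}

\begin{abstract}
Adiprasito \emph{et al.} showed that $d+1$ sets of sizes $n_i$ in $\R^d$, each
surrounding the origin, span at most $1+\prod(n_i-1)$ colorful simplices around
the origin. We prove that if the origin has halfspace depth at least $k_i$ in
the $i$-th set, then the exact maximum is $\prod k_i+\prod(n_i-k_i)$, and we
characterize equality. We then allow any number of colors and prove an Upper
Bound Theorem for colorful configurations that contains McMullen's theorem. It
gives the largest probability that $r$ independent random vectors of halfspace
depth at least $q$ surround the origin: this is the probability that $r$ tosses
of a $q$-biased coin form at most $r-d$ runs. It also determines Burton's
function $U(D,r)$ from normal surface theory for all $r<D$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that each of $d+1$ finite sets in $\R^d$ has the origin in its convex
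hull. B\'ar\'any's Colorful Carath\'eodory Theorem~\cite{Bar82} says that one
can pick a point from each set so that the chosen points again have the origin
in their convex hull. This paper is about how many such choices there can be.

Let $d\ge1$ and $r\ge d+1$. A \Defn{colorful configuration} is a tuple
$C=(C_1,\dots,C_r)$ of finite nonempty multisets in $\R^d\setminus\{0\}$, and
we put $n_i=|C_i|$. A set of points is \Defn{colorful} if it has at most one
point from each class. It is an \Defn{$S$-transversal} if its set of colors is
$S\subseteq[r]=\{1,\dots,r\}$, and a \Defn{transversal} if $S=[r]$. A colorful
set $\sigma$ is \Defn{hitting} if $0\in\Int\conv(\sigma)$. We write $\hit_S$ for
the number of hitting $S$-transversals, which is zero for $|S|\le d$. For
$r=d+1$, the number $\csd(C)=\hit_{[r]}$ is the \Defn{colorful simplicial
depth}. The configuration is in \Defn{relative general position} if no colorful
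set of at most $d$ points has $0$ in its convex hull. By Carath\'eodory's
theorem, a colorful set $\sigma$ is then hitting as soon as $0\in\conv(\sigma)$.

Deza, Huang, Stephen and Terlaky~\cite{DHST} conjectured a lower and an upper
bound for $\csd(C)$. The first was proved by Sarrabezolles~\cite{Sar}. The
second was proved by Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a and
Sanyal in the following form, of which we know no later improvement.

\begin{thm}[{\cite[Thm.~1.2]{ABPPPS}}]\label{thm:old}
Let $C=(C_1,\dots,C_{d+1})$ be in relative general position, with the origin in
the relative interior of every $\conv(C_i)$. Then
$\csd(C)\le 1+\prod_i(n_i-1)$.
\end{thm}

\subsection{Upper bounds from halfspace depth}
Our first result takes into account how deep the origin lies in each class. All
halfspaces in this paper have the origin on their boundary. For an integer
$k_i\ge0$, the class $C_i$ is \Defn{$k_i$-deep} if every closed halfspace
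contains at least $k_i$ of its points. Every class is $0$-deep, and $1$-deep
means $0\in\conv(C_i)$. A hyperplane that misses $C_i$ shows that $2k_i\le n_i$.
We put
\[
  \ell_i\ :=\ n_i-k_i \qquad\text{and}\qquad m_i\ :=\ n_i-2k_i .
\]
A closed halfspace is \Defn{tight} for the color $i$ if it contains exactly
$k_i$ points of $C_i$.

\begin{thm}\label{thm:depth}
Let $C=(C_1,\dots,C_{d+1})$ be a colorful configuration in $\R^d$ in which each
$C_i$ is $k_i$-deep. Then
\[
  \csd(C)\ \le\ \prod_{i=1}^{d+1}k_i\ +\ \prod_{i=1}^{d+1}(n_i-k_i).
\]
If $C$ is in relative general position, then equality holds if and only if every
closed halfspace is tight for some color.
\end{thm}

Theorem~\ref{thm:old} is the case $k_1=\dots=k_{d+1}=1$. As the depths grow from
$0$ to $n_i/2$, the bound decreases from $\prod n_i$ to $2^{-d}\prod n_i$. It is
attained for all parameters by the following configuration, which for $r=d+1$
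and $k_i=1$ is essentially \cite[Ex.~1.3]{ABPPPS}.

\begin{example}\label{ex:cyclic}
Let $v_i=(-1)^i(1,i,\dots,i^{d-1})$ for $i\in[r]$. The $i$-th class of the
\Defn{cyclic configuration} $\Cyc$ consists of $\ell_i$ copies of $v_i$ and
$k_i$ copies of $-v_i$. (Positive multiples can be used instead of copies.) This
class is $k_i$-deep, and any $d$ of the $v_i$ are linearly independent.

For a word $\eps$ in two letters, let $\runs(\eps)$ be the number of its maximal
constant blocks. Given $\eps\in\{\pm1\}^r$, the points $\eps_iv_i$ lie in an
open halfspace if and only if some polynomial of degree less than $d$ has sign
$(-1)^i\eps_i$ at each $i$. This means that the sequence $(-1)^i\eps_i$ changes
sign fewer than $d$ times. It changes sign $r-\runs(\eps)$ times, and hence
\begin{equation}\label{eq:runs}
  \{\eps_1v_1,\dots,\eps_rv_r\}\text{ is hitting}
  \quad\Longleftrightarrow\quad \runs(\eps)\le r-d .
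\end{equation}
For $r=d+1$ only the two constant words qualify, so
$\csd(\Cyc)=\prod k_i+\prod\ell_i$.
\end{example}

\subsection{Any number of colors}
Our second result removes the restriction $r=d+1$. Put $N:=r-d-1$ and define the
\Defn{$h$-polynomial} of $C$, with respect to $k_1,\dots,k_r$, by
\begin{equation}\label{eq:h}
  h_C(t)\ =\ \sum_{j=0}^N h_j(C)\,t^j\ :=\
  \sum_{|S|>d}\hit_S\,(1-t)^{|S|-d-1}\prod_{i\notin S}(\ell_it-k_i).
\end{equation}

\begin{thm}[Colorful Upper Bound Theorem]\label{thm:UBT}
Let $C=(C_1,\dots,C_r)$ be in relative general position in $\R^d$, with each
$C_i$ being $k_i$-deep. Let $\Cyc$ be the cyclic configuration with the same
$n_i$ and $k_i$. Then
\[
  h_j(C)\ =\ h_{N-j}(C)\ \le\ h_j(\Cyc)\qquad\text{for all } 0\le j\le N .
\]
If all $m_i$ are positive, then $h_C=h_\Cyc$ if and only if every closed
halfspace is tight for more than $N/2$ colors.
\end{thm}

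For $r=d+1$ we have $h_C=\csd(C)$, and we recover the bound of
Theorem~\ref{thm:depth}. For $n_i=1$ and $k_i=0$, Gale duality turns $h_C$ into
the $h$-polynomial of a simplicial polytope, and we recover McMullen's Upper
Bound Theorem~\cite{McM}.

When the ratios $k_i/n_i$ agree, Theorem~\ref{thm:UBT} gives the exact maximum
number of hitting sets of every size. This is best stated for random points. For
random vectors $X=(X_1,\dots,X_r)$, let $f_s(X)$ be the expected number of
$s$-element sets $S\subseteq[r]$ with $0\in\Int\conv(X_i:i\in S)$. Let
$Z_q=(\eps_1v_1,\dots,\eps_rv_r)$, where the signs are independent and
$\mathbb{P}(\eps_i=-1)=q$. For $w\in\{0,1\}^r$, let $|w|$ be the number of ones.

\begin{thm}\label{thm:random}
Let $0\le q\le\frac12$. Let $X_1,\dots,X_r$ be independent random vectors in
$\R^d\setminus\{0\}$, not necessarily identically distributed, such that
$\mathbb{P}(X_i\in H)\ge q$ for all $i$ and all closed halfspaces $H$. Then
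$f_s(X)\le f_s(Z_q)$ for all $s$. In particular,
\[
  \mathbb{P}\bigl(0\in\Int\conv(X_1,\dots,X_r)\bigr)\ \le
  \sum_{\substack{w\in\{0,1\}^r\\ \runs(w)\le r-d}}(1-q)^{|w|}\,q^{\,r-|w|},
\]
with equality for $X=Z_q$.
\end{thm}

For instance, if $r$ classes of size $n$ each have the origin in their convex
hull, then the largest possible number of hitting transversals is
$\sum_{\runs(w)\le r-d}(n-1)^{|w|}$. For $q=\frac12$ the bound is Wendel's
formula~\cite{Wen}. Wagner and Welzl~\cite{WW} showed that Wendel's formula is
an upper bound for identically distributed, absolutely continuous vectors, and
estimates in terms of halfspace depth for identically distributed vectors are
given in~\cite{HLO}.

One case remains open. If $r\ge d+2$ and the ratios $k_i/n_i$ differ, then
Theorem~\ref{thm:UBT} is still sharp, but we do not determine the maximum of
$\hit_{[r]}$. In Section~\ref{sec:faces} we show that the natural guess for the
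maximizers is false.

\subsection{Minkowski sums and normal surfaces}
A face $F_1+\dots+F_r$ of a Minkowski sum $P_1+\dots+P_r$ is \Defn{totally
mixed} if each $F_i$ is a facet of $P_i$. In~\cite{ABPPPS},
Theorem~\ref{thm:old} is used to bound the number of totally mixed \emph{facets}
of a sum of simplices. With more colors we reach faces of every codimension.

\begin{thm}\label{thm:mink}
Let $P_1,\dots,P_r\subset\R^D$ be $e$-dimensional simplices with
full-dimensional sum, where $r(e-1)<D<re$. The number of totally mixed faces of
$P_1+\dots+P_r$ of dimension $r(e-1)$ is at most
\[
  \sum_{\substack{w\in\{0,1\}^r\\ \runs(w)\le D-r(e-1)}}e^{|w|},
\]
and this bound is attained.
\end{thm}

In his work on normal surfaces, Burton~\cite{Bur} considered the largest number
$U(D,r)$ of maximal cones in the intersection of $r$ balanced fans in general
position in $\R^D$. Such a fan consists of the three walls of the normal fan of
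a triangle. The maximal cones have dimension $D-r$, and they are the normal
cones of the totally mixed faces of the sum of the triangles;
see~\cite[Sect.~1.3]{ABPPPS}. Burton's conjecture $U(D,D-1)=2^{D-1}+1$ was
proved in~\cite{ABPPPS}. Theorem~\ref{thm:mink} with $e=2$ gives all other
values, since for $D\ge2r$ generic fans yield all $3^r$ cones.

\begin{cor}
For $1\le r<D$ we have $U(D,r)=\sum 2^{|w|}$, summed over all $w\in\{0,1\}^r$
with $\runs(w)\le D-r$. For example, $U(D,D-2)=3(2^{D-2}-1)$.
\end{cor}

\subsection{Methods and related work}
From~\cite{ABPPPS} we take the avoiding complex and the idea of counting hitting
simplices by its Euler characteristic. There the relevant Betti number is
computed by flips. We instead cut the space of linear functionals into cones,
which is close to the nerve arguments of~\cite{KM,Hol,BKZ}, and we use
coefficients that depend on the depths $k_i$. Generic linear maps of this kind
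go back to Kalai~\cite{Kal}, and colored versions are used for the fractional
Helly theorem in~\cite{BGT,McG}. The step from the depth of a module to an
$h$-vector inequality follows Stanley~\cite{Sta}; see~\cite{AS} for its use on
Minkowski sums. The vectors $v_i$ form the classical Gale diagram of a cyclic
polytope, called the cocyclic configuration in~\cite{SW}.

\section{The avoiding complex with generic coefficients}\label{sec:avoid}

In this section we prove Theorem~\ref{thm:depth}, keeping $r$ arbitrary for
later use. Fix a configuration $C$ with $k_i$-deep classes. For $S\subseteq[r]$
we write $\bar S=[r]\setminus S$ and $k_S=\prod_{i\in S}k_i$, and likewise for
other families of numbers. For vector spaces the same notation denotes the
tensor product.

The \Defn{avoiding complex} $\Av$ consists of the colorful sets $\sigma$ with
$0\notin\conv(\sigma)$, including $\emptyset$. We call $C$ \Defn{generic} if
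every colorful set of at most $d$ points is linearly independent.

\begin{lem}\label{lem:perturb}
The points of $C$ can be moved so that the configuration becomes generic, each
$C_i$ stays $k_i$-deep, hitting sets stay hitting, and members of $\Av$ stay in
$\Av$. If $C$ is in relative general position, then $\Av$ does not change.
\end{lem}
\begin{proof}
Replace $C_i$ by $g_iC_i$, where $g_i\in GL_d(\R)$ is close to the identity.
This preserves depth, and both $0\in\Int\conv(\sigma)$ and
$0\notin\conv(\sigma)$ are open conditions. Since all points are nonzero, each
colorful set of at most $d$ points is dependent only for $(g_1,\dots,g_r)$ in a
proper algebraic subset. In relative general position, every colorful set is
hitting or lies in $\Av$.
\end{proof}

Let $V_i=\R^{C_i}$ with basis $(e_v)_{v\in C_i}$, and let $W_i=\R^{k_i}$ and
$L_i=\R^{m_i}$. Choose distinct positive numbers $a_v$, and define
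$\partial_i:V_i\to W_i$ and $\pi_i:V_i\to L_i$ by
\[
  \partial_ie_v=(1,a_v,\dots,a_v^{k_i-1}),\qquad
  \pi_ie_v=(a_v^{k_i},\dots,a_v^{\ell_i-1}).
\]
By Vandermonde's determinant, for every $Y\subseteq C_i$:
\begin{itemize}
\item[(V1)] the restriction of $\partial_i$ to $\R^Y$ has rank $\min(|Y|,k_i)$;
\item[(V2)] the restriction of $(\partial_i,\pi_i)$ to $\R^Y$ is injective if
$|Y|\le\ell_i$.
\end{itemize}
Regard $V_i\to W_i$ as a cochain complex in degrees $0$ and $1$, and put
\[
  K_S\ :=\ \bigotimes_{i\in S}\bigl(V_i\xrightarrow{\ \partial_i\ }W_i\bigr).
\]
For each $T\subseteq S$ and each $T$-transversal $\sigma$, this complex has a
summand $e_\sigma\otimes W_{S\setminus T}$ in degree $|S\setminus T|$, where
$e_\sigma=\bigotimes_{v\in\sigma}e_v$. The differential deletes points from
$\sigma$. So if $\Delta$ is a simplicial complex of colorful sets, the summands
with $\sigma\in\Delta$ form a subcomplex $K_S(\Delta)$. We set
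\[
  b_S\ :=\ \dim H^0(K_S(\Av)).
\]
The main result of this section describes the cohomology of $K_S(\Av)$.

\begin{thm}\label{thm:cohom}
Let $C$ be in relative general position and let $S\subseteq[r]$.
\begin{enumerate}
\item[(i)] For $j\ge1$, the space $H^j(K_S(\Av))$ is isomorphic to $W_S$ if
$|S|=d+j$, and is zero otherwise.
\item[(ii)] If $|S|>d$, then $b_S=0$ if and only if every closed halfspace is
tight for some color in $S$.
\end{enumerate}
\end{thm}

If $r=d+1$ and all $k_i=1$, then $K_{[r]}(\Av)$ is the augmented chain complex
of $\Av$ with reversed grading. In this case (i) gives
$\tilde\beta_{d-1}(\Av)=1$ over $\R$, as in \cite[Thm.~2.3]{ABPPPS}.

The Euler characteristic of $K_S$ is $\ell_S$, and $K_S(\Av)$ lacks exactly the
summands of the hitting sets. Thus (i) yields
\begin{equation}\label{eq:euler}
  \ell_S-\sum_{T\subseteq S}(-1)^{|S\setminus T|}k_{S\setminus T}\hit_T
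  \ =\
  \begin{cases}
    b_S & \text{if } |S|\le d,\\
    b_S+(-1)^{|S|-d}k_S & \text{if } |S|>d.
  \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
By Lemma~\ref{lem:perturb} we may assume relative general position. For
$S=[d+1]$, equation~\eqref{eq:euler} reads $\csd(C)=k_S+\ell_S-b_S$. Now use
$b_S\ge0$ and Theorem~\ref{thm:cohom}(ii).
\end{proof}

To prove Theorem~\ref{thm:cohom}, we sort the faces of $\Av$ by the functionals
that separate them from the origin. By a \Defn{cone} we mean a nonempty convex
cone $\Gamma\subseteq\R^d$ that is open in its linear span. Let
\[
  \Av_\Gamma\ :=\ \{\sigma\text{ colorful}:\text{ some }u\in\Gamma
  \text{ has }\langle u,v\rangle>0\text{ for all }v\in\sigma\}.
\]
Then $\Av_{\R^d}=\Av$ and $\Av_{\{0\}}=\{\emptyset\}$. A linear hyperplane
\Defn{cuts} $\Gamma$ if $\Gamma$ has points strictly on both sides of it. It
then splits $\Gamma$ into two cones $\Gamma^+,\Gamma^-$ of the same dimension as
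$\Gamma$, and a cone $\Gamma^0$ of dimension one less.

\begin{lem}\label{lem:cut}
If a hyperplane cuts $\Gamma$, then the inclusions give an exact sequence
\[
  0\to K_S(\Av_{\Gamma^0})\to K_S(\Av_{\Gamma^+})\oplus K_S(\Av_{\Gamma^-})
  \to K_S(\Av_\Gamma)\to0 .
\]
\end{lem}
\begin{proof}
The set of $u\in\Gamma$ that are positive on $\sigma$ is convex and open in the
span of $\Gamma$. If it is nonempty, it meets $\Gamma^+$ or $\Gamma^-$, and it
meets $\Gamma^0$ if and only if it meets both. Hence
$\Av_\Gamma=\Av_{\Gamma^+}\cup\Av_{\Gamma^-}$ and
$\Av_{\Gamma^0}=\Av_{\Gamma^+}\cap\Av_{\Gamma^-}$.
\end{proof}

Call $\Gamma$ \Defn{elementary} if it is not cut by $v^\perp$ for any point $v$
of $C$. Then the sign of each $\langle u,v\rangle$ is constant for $u\in\Gamma$,
and
\begin{equation}\label{eq:elem}
  K_S(\Av_\Gamma)=\bigotimes_{i\in S}\bigl(\R^{Y_i}\to W_i\bigr),
  \qquad Y_i:=\{v\in C_i:\langle u,v\rangle>0\}.
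\end{equation}
If $\Gamma$ is cut by some $v^\perp$, then each of the three pieces is cut by
fewer of these hyperplanes than $\Gamma$. This allows \Defn{induction on cuts},
with the elementary cones as base case.

\begin{lem}\label{lem:vanish}
Let $\Gamma$ be a cone with $0\notin\Gamma$.
\begin{enumerate}
\item[(a)] If $C$ is generic, then $H^j(K_S(\Av_\Gamma))=0$ for
$j>d-\dim\Gamma$.
\item[(b)] If every closed halfspace is tight for some color in $S$, then
$H^j(K_S(\Av_\Gamma))=0$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cut}, $H^j$ vanishes for $\Gamma$ if $H^j$ vanishes for
$\Gamma^\pm$ and $H^{j+1}$ vanishes for $\Gamma^0$. By induction on cuts, we may
therefore assume that $\Gamma$ is elementary. Pick $u\in\Gamma$.

(a) If $C_i$ has no point in $u^\perp$, then $|Y_i|\ge k_i$, and by (V1) the
$i$-th factor in~\eqref{eq:elem} has no cohomology in degree $1$. A point of $C$
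in $u^\perp$ lies in $\Gamma^\perp$, which has dimension
$c=d-\dim\Gamma\le d-1$. By genericity, at most $c$ colors have such a point.
The K\"unneth formula gives the claim.

(b) Let the halfspace $\{x:\langle u,x\rangle\ge0\}$ be tight for $i\in S$. No
point $v\in C_i$ lies on its boundary, for otherwise $u-\delta v$ with small
$\delta>0$ would define a closed halfspace with fewer than $k_i$ points of
$C_i$. So $|Y_i|=k_i$, and the $i$-th factor is acyclic by (V1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohom}]
Choose subspaces $\R^d=E_0\supset E_1\supset\dots\supset E_d=\{0\}$ with
$\dim E_c=d-c$. For $c<d$, the subspace $E_{c+1}$ splits $E_c$ into two open
halves $E_c^\pm$ that miss the origin. Suppose that, for every $c$, the
complexes of these halves have no cohomology in degrees $\ge j+c$. Then
Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:shift}
  H^j(K_S(\Av))\ \cong\ H^{j+1}(K_S(\Av_{E_1}))\ \cong\ \cdots\ \cong\
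  H^{j+d}(K_S(\{\emptyset\})).
\end{equation}
The complex $K_S(\{\emptyset\})$ is $W_S$, placed in degree $|S|$.

For (i) we may assume that $C$ is generic, by Lemma~\ref{lem:perturb}. Then
Lemma~\ref{lem:vanish}(a) shows that~\eqref{eq:shift} holds for all $j\ge1$.

For (ii), assume first the condition on halfspaces. By
Lemma~\ref{lem:vanish}(b), \eqref{eq:shift} holds for $j=0$, and so $b_S=0$
because $|S|\ne d$. Conversely, let a closed halfspace $H$ contain more than
$k_i$ points of $C_i$ for every $i\in S$. Choose nonzero $z_i\in\ker\partial_i$
supported on $C_i\cap H$. A colorful set in $H$ is not hitting, so it belongs to
$\Av$. Hence $\bigotimes_{i\in S}z_i$ is a nonzero element of $H^0(K_S(\Av))$.
\end{proof}

\section{An upper bound for colorful $h$-vectors}\label{sec:h}

In this section $C$ is in relative general position. We begin with the symmetry
in Theorem~\ref{thm:UBT}.

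\begin{prop}[Dehn--Sommerville relations]\label{prop:DS}
We have $h_C(t)=t^Nh_C(1/t)$.
\end{prop}
\begin{proof}
For a colorful set $\tau$, consider the polytope of all
$\lambda\in\R^\tau_{\ge0}$ with $\sum\lambda_v=1$ and $\sum\lambda_vv=0$. Its
nonempty faces correspond, via supports, to the hitting subsets
$\sigma\subseteq\tau$, and the face of $\sigma$ has dimension $|\sigma|-d-1$.
Summing Euler's relation over all $T$-transversals $\tau$ gives
\[
  \hit_T\ =\ \sum_{S\subseteq T}(-1)^{|S|-d-1}\,n_{T\setminus S}\hit_S .
\]
Insert this in~\eqref{eq:h} and sum over $T\supseteq S$. Since
$n_i(1-t)+(\ell_it-k_i)=\ell_i-k_it$, the result is
\[
  h_C(t)\ =\ \sum_{|S|>d}\hit_S\,(t-1)^{|S|-d-1}\prod_{i\notin S}(\ell_i-k_it)
  \ =\ t^Nh_C(1/t).\qedhere
\]
\end{proof}

Next we express $h_C$ through the numbers $b_S$. Define the power series
\begin{align*}
  B(t)\ &:=\ \sum_{S\subseteq[r]}b_S\,m_{\bar S}
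     \Bigl(\frac t{1-t}\Bigr)^{|\bar S|},\\
  \Phi(t)\ &:=\ \frac{\prod_{i=1}^r(\ell_i-k_it)}{(1-t)^{d+1}}
     \ +\ \sum_{|S|>d}k_S\,m_{\bar S}\,t^{|\bar S|}(t-1)^{|S|-d-1}.
\end{align*}
Note that $\Phi$ depends only on $d$ and on the numbers $n_i,k_i$.

\begin{lem}\label{lem:formula}
We have $h_C(t)=\Phi(t)-(1-t)^NB(t)$.
\end{lem}
\begin{proof}
Multiply~\eqref{eq:euler} by $\prod_{i\notin S}\frac{m_it}{1-t}$ and sum over
all $S$. We have
\[
  \frac{m_it}{1-t}+\ell_i=\frac{\ell_i-k_it}{1-t}\qquad\text{and}\qquad
  \frac{m_it}{1-t}-k_i=\frac{\ell_it-k_i}{1-t},
\]
and therefore
\[
  \prod_{i=1}^r\frac{\ell_i-k_it}{1-t}
  -\sum_T\hit_T\prod_{i\notin T}\frac{\ell_it-k_i}{1-t}
  \ =\ B(t)+\sum_{|S|>d}(-1)^{|S|-d}k_Sm_{\bar S}
  \Bigl(\frac t{1-t}\Bigr)^{|\bar S|}.
\]
Multiplication by $(1-t)^N$ gives the claim.
\end{proof}

Theorem~\ref{thm:UBT} now rests on the following positivity statement.

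\begin{thm}\label{thm:positive}
The series $(1-t)^{r-d}B(t)$ has nonnegative coefficients.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:UBT}]
Dividing by $1-t$, we see that $(1-t)^NB(t)$ has nonnegative coefficients. By
Lemma~\ref{lem:formula}, $h_j(C)$ is at most the coefficient $\Phi_j$ of $t^j$
in $\Phi$. Equality holds for all $j\le N/2$ if and only if $B$ has no term of
degree $\le N/2$, that is,
\begin{equation}\label{eq:equality}
  b_S\,m_{\bar S}=0\qquad\text{whenever }|\bar S|\le N/2 .
\end{equation}
All these sets satisfy $|S|>d$. So by Theorem~\ref{thm:cohom}(ii),
\eqref{eq:equality} holds if every closed halfspace is tight for more than $N/2$
colors, and the converse is true when all $m_i>0$.

The cyclic configuration has this property. Indeed, let $H$ be a closed
halfspace, and put $\eps_i=-1$ if $v_i\notin H$ and $\eps_i=1$ otherwise. All
points $\eps_iv_i$ lie in $H$, so $\runs(\eps)\ge N+2$ by~\eqref{eq:runs}. Thus
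$\eps$ has at least $(N+1)/2$ negative entries, and $H$ is tight for each of the
corresponding colors.

It follows that $h_j(C)\le\Phi_j=h_j(\Cyc)$ for $j\le N/2$.
Proposition~\ref{prop:DS} extends the inequality, and the description of
equality, to all $j$.
\end{proof}

To prove Theorem~\ref{thm:positive}, we realize $B$ as the Hilbert series of a
module of small projective dimension over $R=\R[t_1,\dots,t_r]$. Consider the
graded $\R[t_i]$-module
\[
  Q_i\ :=\ V_i\oplus L_it_i\oplus L_it_i^2\oplus\cdots,
\]
where $t_i$ sends $y\in V_i$ to $\pi_i(y)t_i$ and acts as a shift on the other
summands. Place $W_i$ in degree zero and let $t_i$ annihilate it. Extended by
zero, $\partial_i$ becomes a module map $Q_i\to W_i$. The tensor product over
$\R$,
\[
  M\ :=\ \bigotimes_{i=1}^r\,(Q_i\to W_i),
\]
is a bounded cochain complex of finitely generated $\mathbb N^r$-graded
$R$-modules. For $\alpha\in\mathbb N^r$ and $S=\{i:\alpha_i=0\}$, its component
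of multidegree $\alpha$ is $K_S\otimes L_{\bar S}$. For a simplicial complex
$\Delta$ of colorful sets, define $M(\Delta)\subseteq M$ by
\[
  M(\Delta)_\alpha\ :=\ K_S(\Delta)\otimes L_{\bar S}.
\]
If $i\notin S$, multiplication by $t_i$ identifies this component with the next
one. If $i\in S$, it either kills the summand of $\sigma$ or maps it into the
summand of $\sigma\setminus C_i$. So $M(\Delta)$ is a subcomplex of $R$-modules.
By construction, the submodule
\[
  J\ :=\ H^0(M(\Av))
\]
of $M^0$ has Hilbert series $B(t)$ with respect to total degree.

Let $G$ be the Koszul complex of $t_1,\dots,t_r$, in cohomological degrees
$-r,\dots,0$. For a bounded complex $F$ of finitely generated graded
$R$-modules, put
\[
  \pd F\ :=\ \sup\{j:H^{-j}(F\otimes_RG)\ne0\}.
\]
For a module in degree $0$ this is its projective dimension. If
$0\to F'\to F\to F''\to0$ is exact, the long exact sequence gives
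\begin{equation}\label{eq:pd}
  \pd F''\le\max(\pd F,\ \pd F'+1),\qquad
  \pd F'\le\max(\pd F,\ \pd F''-1).
\end{equation}
Filtering $F$ by its truncations also shows
\begin{equation}\label{eq:trunc}
  \pd F\ \le\ \max_j\,\bigl(\pd H^j(F)-j\bigr).
\end{equation}

Lemma~\ref{lem:vanish} used that closed halfspaces contain at least $k_i$ points
of $C_i$. The next lemma uses the equivalent fact that open halfspaces contain
at most $\ell_i$ of them.

\begin{lem}\label{lem:pd}
Every cone $\Gamma$ satisfies $\pd M(\Av_\Gamma)\le\dim\Gamma$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:cut}, applied in each multidegree, gives an exact sequence
\[
  0\to M(\Av_{\Gamma^0})\to M(\Av_{\Gamma^+})\oplus M(\Av_{\Gamma^-})\to
  M(\Av_\Gamma)\to0 .
\]
By~\eqref{eq:pd} and induction on cuts, it suffices to show that
$\pd M(\Av_\Gamma)\le0$ when $\Gamma$ is elementary.

Let $Y_i$ be as in~\eqref{eq:elem}. This set is empty or lies in an open
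halfspace, so $|Y_i|\le\ell_i$. Let $Q_i'\subseteq Q_i$ be the submodule
obtained by replacing $V_i$ with $\R^{Y_i}$. Then
$M(\Av_\Gamma)=\bigotimes_i(Q_i'\to W_i)$. Hence $M(\Av_\Gamma)\otimes_RG$ is
the tensor product over $\R$ of the complexes
\[
  Q_i'\ \xrightarrow{\ (t_i,\,\partial_i)\ }\ Q_i'\oplus W_i\ \longrightarrow\ W_i ,
\]
which lie in degrees $-1,0,1$. The first map is injective: on $\R^{Y_i}$ this is
(V2), and on the other summands $t_i$ is injective. By the K\"unneth formula,
the tensor product has no cohomology in negative degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $j\ge1$. By Theorem~\ref{thm:cohom}(i), the module $H^j(M(\Av))$ lives in
multidegrees whose zero set $S$ has exactly $d+j$ elements. On such a component
$t_i$ acts bijectively if $i\notin S$. If $i\in S$, it acts as zero, because the
zero set shrinks. Therefore $H^j(M(\Av))$ is a direct sum of shifted copies of
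the modules $R/(t_i:i\in S)$ with $|S|=d+j$. In particular, its projective
dimension is at most $d+j$.

The quotient complex $M(\Av)/J$ has these modules as its only cohomology, so
$\pd(M(\Av)/J)\le d$ by~\eqref{eq:trunc}. Lemma~\ref{lem:pd} with $\Gamma=\R^d$
gives $\pd M(\Av)\le d$. Now~\eqref{eq:pd} shows that $\pd J\le d$.

We may assume $J\ne0$. By the Auslander--Buchsbaum formula, $J$ has depth at
least $r-d$. Since the field is infinite, there is a $J$-regular sequence of
$r-d$ linear forms; see~\cite[Thm.~1.3.3, Prop.~1.5.12]{BH}. The quotient of $J$
by this sequence has Hilbert series $(1-t)^{r-d}B(t)$.
\end{proof}

\section{From $h$-vectors to hitting sets}\label{sec:faces}

For a configuration $C$, let $f_s(C)=\sum_{|S|=s}\hit_S/n_S$. This is $f_s(X)$
when each $X_i$ is uniformly distributed on $C_i$.

\begin{prop}\label{prop:faces}
Let $0\le q<\frac12$, and let each $C_i$ be $k_i$-deep with $k_i=qn_i$. Then
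$f_s(C)\le f_s(Z_q)$ for $d<s\le r$. If $q>0$ and $C$ is in relative general
position, then for each such $s$ equality holds if and only if every closed
halfspace is tight for more than $N/2$ colors.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:perturb} we may assume relative general position. With
$p=1-q$, definition~\eqref{eq:h} becomes
\[
  h_C(t)\ =\ n_{[r]}\sum_{s>d}f_s(C)\,(1-t)^{s-d-1}(pt-q)^{r-s}.
\]
Substitute $t=\frac{1+qz}{1+pz}$. Then $1-t=\frac{(p-q)z}{1+pz}$ and
$pt-q=\frac{p-q}{1+pz}$, so
\[
  n_{[r]}\,(p-q)^N\sum_{s>d}f_s(C)\,z^{s-d-1}
  \ =\ \sum_{j=0}^Nh_j(C)\,(1+pz)^{N-j}(1+qz)^j .
\]
Thus $f_s(C)$ is a linear combination of the $h_j(C)$ with nonnegative
coefficients that do not depend on $C$. These coefficients are positive if
$q>0$. Since $f_s(\Cyc)=f_s(Z_q)$, both claims follow from
Theorem~\ref{thm:UBT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $q'$ be rational with $0\le q'<q$, or let $q'=0$ if $q=0$. For $n$ with
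$q'n$ an integer, let $C_i$ consist of $n$ copies of $X_i$, all copies being
independent. The expectation of $f_s(C)$ is $f_s(X)$. By the
Vapnik--Chervonenkis theorem~\cite{VC}, the empirical measures converge in
probability, uniformly over all halfspaces. So with probability tending to $1$
as $n\to\infty$, every $C_i$ is $q'n$-deep. Since always $f_s(C)\le\binom rs$,
Proposition~\ref{prop:faces} gives $f_s(X)\le f_s(Z_{q'})$. The right-hand side
is a polynomial in $q'$, and we let $q'\to q$. The formula for $s=r$ follows
from~\eqref{eq:runs}.
\end{proof}

If $r\ge d+2$ and the ratios $k_i/n_i$ differ, the problem has a different
character. For $d=1$, a configuration with $x_i$ positive points in $C_i$ has
$\prod x_i+\prod(n_i-x_i)$ non-hitting transversals. For positive $k_i$,
minimizing this amounts to splitting the numbers $\ell_i/k_i$ into two groups
whose products are as close as possible. One may still expect that some
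maximizer has each class on a line through the origin, as in
Example~\ref{ex:cyclic}. This already fails in the plane.

\begin{example}
Let $d=2$, $(n_1,\dots,n_4)=(5,4,3,3)$ and all $k_i=1$. There are $180$
transversals. In a generic configuration, a non-hitting transversal spans a cone
with two extreme rays. So the number $a$ of non-hitting transversals satisfies
$2a=\sum_xA(x)$, where $x$ runs over all points and $A(x)$ counts the
transversals of the other three classes that lie on one side of $\R x$.

Take unit vectors with the following angles, in degrees:
\begin{gather*}
  C_1=\{0,0,0,0,180\},\qquad C_2=\{90,90,90,270\},\\
  C_3=\{60,210,240\},\qquad C_4=\{45,225,225\}.
\end{gather*}
Then $2a=5\cdot7+4\cdot8+(10+11+10)+3\cdot10=128$, so $116$ transversals are
hitting.

Now let each class lie on a line through the origin. By the perturbation in
Lemma~\ref{lem:perturb} we may assume that the four lines are distinct. The
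number $a$ is affine in the number of points on each ray, so in minimizing it we
may assume that $C_i$ has $n_i-1$ points at some $u_i$ and one at $-u_i$. Then
$A(u_1),\dots,A(u_4)$ are at least $7,8,10,10$. Equality for $i$ requires that
$\R u_i$ separates the $u_j$ of the largest other class from the remaining two.
Equality for $i=1,2$ puts $u_3$ and $u_4$ in the cone spanned by $-u_1$ and
$-u_2$. Equality for $i=3,4$ then requires each of $u_3,u_4$ to lie strictly
between the other and $-u_1$, which is impossible. Hence $2a\ge127+3$, and at
most $115$ transversals are hitting.
\end{example}

In the configuration with $116$ hitting transversals, every class contains an
antipodal pair. This suggests a weaker guess.

\begin{quest}
For arbitrary $n_i$ and $k_i$, is the maximum of $\hit_{[r]}$ attained by a
configuration in which each $C_i$ consists of $k_i$ copies of an antipodal pair
and $m_i$ copies of one further point?
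\end{quest}

\section{From colorful configurations to Minkowski sums}\label{sec:mink}

We use the correspondence between sums of simplices and colorful configurations
from~\cite[Sects.~3 and~4]{ABPPPS}. For completeness, we derive the case that we
need.

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
Put $d=re-D$, so that $1\le d\le r-1$ and $r-d=D-r(e-1)$. Let $\Lambda_i$ be the
$e$-dimensional space of real functions on the vertices of $P_i$ modulo
constants, and let $\Lambda=\bigoplus_i\Lambda_i$. Since the sum is
full-dimensional, restriction embeds the linear functionals on $\R^D$ as a
subspace $E\subset\Lambda$. For a vertex $v$, let $c_v\in\Lambda/E\cong\R^d$ be
the image of its indicator function. The $e+1$ vectors of each simplex sum to
zero.

Choose a vertex $x_i$ of each $P_i$, and let $F_i$ be the opposite facet. The
functionals that are constant on every $F_i$ correspond bijectively to the
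linear dependencies $\sum_i\lambda_ic_{x_i}=0$, where $\lambda_i$ is the value
at $x_i$ minus the value on $F_i$. Hence $F_1+\dots+F_r$ has dimension
$D-r+d=r(e-1)$ if and only if the $c_{x_i}$ span $\R^d$. It is a face with
summands $F_i$ if and only if there is a dependency with all $\lambda_i>0$.
Together, these two conditions say that $0\in\Int\conv(c_{x_1},\dots,c_{x_r})$.

A small perturbation makes all $c_v$ nonzero, keeps the sum of each class equal
to zero, and destroys no hitting transversal. The classes are then $1$-deep and
have size $e+1$. Theorem~\ref{thm:random} with $q=1/(e+1)$ gives the bound.

To attain it, index the $i$-th class by an abstract set of $e+1$ vertices, and
let it consist of $e$ copies of $v_i$ and the vector $-ev_i$. This defines a
surjection $\Lambda\to\R^d$, whose kernel $E$ has dimension $D$. Represent
$\Lambda_i$ by the functions that vanish at one fixed vertex. Evaluation at the
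vertices then gives points of $E^*\cong\R^D$, and hence polytopes $P_i$ with
full-dimensional sum whose associated vectors are the given ones. Since the
$v_j$ with $j\ne i$ span $\R^d$, the projection $E\to\Lambda_i$ is onto, so
$P_i$ is an $e$-simplex. By~\eqref{eq:runs}, the bound is attained. The hitting
condition is open, so the bound is also attained by simplices in general
position.
\end{proof}

\end{document}
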